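\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\bin}{\genfrac\la\ra{0pt}{}}
\newcommand{\hG}{\hat\Gamma}
\newcommand{\hD}{\hat\Delta}
\newcommand{\hC}{\hat C}

\begin{document}

\title{Elliptic Littlewood identities and partitions with empty $2$-core}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Rains's elliptic Littlewood identity relates two sums over partitions with
even columns, and its dual relates sums over partitions with even rows. We
show that these are two cases of one identity, which holds for every
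nontrivial assignment of parities to $q$ and $t$. In the third case, which is
new, the sums run over all partitions with empty $2$-core. We prove the
corresponding vanishing integral for elliptic biorthogonal functions in every
dimension, with its nonzero values, and extend it to a quadratic
transformation. The density is an elliptic Selberg density in two families of
variables, whose integral we evaluate.
\end{abstract}

\tableofcontents

\section{Introduction}

Littlewood summed the Schur functions over the partitions $\mu^2$ with even
columns and over the partitions $2\mu$ with even rows, and Macdonald
\cite[Ex.~VI.7.4]{Mac} found $q,t$-analogues of both sums. Rains
\cite[Thm.~4.5]{R12} lifted the skew form of the first to elliptic binomial
coefficients. If $b^2v_0v_1v_2v_3=pqta^2$ and the left-hand side terminates,
then, writing $v$ for $v_0,\dots,v_3$,
\begin{equation}\label{eq:rains}
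\sum_\mu\bin{\mu^2}{\kappa}_{[a,b]}
\frac{\Delta_\mu(a/t|v;q,t^2;p)}{\Delta_\kappa(a/b|v;q,t;p)}
\propto
\sum_\mu\bin{\kappa}{\mu^2}_{[a/b,b]}
\frac{\Delta_\mu(a/tb^2|v;q,t^2;p)}{\Delta_{\mu^2}(a/b^2|v;q,t;p)},
\end{equation}
with a constant independent of $\kappa$. From this he obtained an integral of
biorthogonal functions that vanishes unless the index has even columns,
generalizing a theorem of Rains and Vazirani \cite{RV}. He later proved
\cite{R18} the integral transformations conjectured in \cite{R12}. Three of
these, L1, L2 and L3, extend \eqref{eq:rains}, its dual, and an elliptic form
of Kawanaka's identity respectively.

The partitions $\mu^2$ and $2\mu$ belong to the much larger class of
partitions with empty $2$-core, that is, those tileable by dominoes. Lee,
Rains and Warnaar \cite[\S9]{LRW} conjectured Littlewood identities and
vanishing integrals for Macdonald polynomials supported on this class, and
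remarked that the elliptic analogue was unclear. Albion \cite{Alb} proved
these identities and integrals for $q=t$. As far as we know, no elliptic
Littlewood identity with this support has been proposed.

Our starting point is a description of the weight in \eqref{eq:rains}. Declare
$t$ and $a$ odd and the other parameters even, and delete from
$\Delta_{\mu^2}(a|v;q,t;p)$ every theta function with odd argument. What
remains is $\Delta_\mu(a/t|v;q,t^2;p)$. (The same deletion produces orbifold
versions of Nekrasov sums; see \cite{WW}.) The dual weight arises when $q$ is
odd instead. Theorem~\ref{thm:litt} shows that the identity holds for
\emph{every} nontrivial choice of parities for $q$ and $t$. When both are odd,
the sums run over all partitions with empty $2$-core, and all the free
parameters of \eqref{eq:rains} survive.

The new case has a vanishing integral, Theorem~\ref{thm:van}, and a
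transformation parallel to L1--L3, Theorem~\ref{thm:xform}. For instance, the
limit $p\to0$ of the former says that the Koornwinder polynomial
$K^{(2n)}_\lambda(x,y;q,t;t_0,\dots,t_3)$ integrates to zero against
\begin{multline}\label{eq:koorn}
\prod_{i<j}\frac{(x_i^{\pm1}x_j^{\pm1},y_i^{\pm1}y_j^{\pm1};q^2)}
{(qtx_i^{\pm1}x_j^{\pm1},qty_i^{\pm1}y_j^{\pm1};q^2)}
\prod_{i,j}\frac{(qx_i^{\pm1}y_j^{\pm1};q^2)}{(tx_i^{\pm1}y_j^{\pm1};q^2)}\\
\times\prod_{i=1}^n\frac{(x_i^{\pm2},y_i^{\pm2};q^2)}
{\prod_{r=0,2}(t_rx_i^{\pm1},qt_ry_i^{\pm1};q^2)
 \prod_{r=1,3}(qt_rx_i^{\pm1},t_ry_i^{\pm1};q^2)}
\end{multline}
unless $\lambda$ has empty $2$-core. Densities in two families of variables
also occur, in type $A$, in \cite{RV}.

Rains proves \eqref{eq:rains} by induction from the case $b=t$, where each sum
has a single term. The new sums do not collapse in this way, so we start from
the integral. We locate its zeros and poles as a function of the parameters,
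and the $2$-core condition then follows from Liouville's theorem.

We work throughout with single partitions, as in the dual results
\cite[Cors.~4.11, 4.12]{R12}. We do not treat partition pairs, and we do not
obtain $2$-core versions of the product formula \cite[Thm.~4.2]{R12} or of the
transformations Q1--Q7.

Section~\ref{sec:selberg} studies the density and evaluates its integral.
Section~\ref{sec:litt} proves the Littlewood identity and the vanishing
integral, and Section~\ref{sec:xform} proves the transformation.

\medskip\noindent{\bf Notation.}
Let $(x;q)=\prod_{k\ge0}(1-q^kx)$, $\theta(x;p)=(x;p)(p/x;p)$ and
\[
\Gamma_{p,q}(x)=\prod_{i,j\ge0}\frac{1-p^{i+1}q^{j+1}/x}{1-p^iq^jx}.
\]
We write $\theta(x)=\theta(x;p)$ and $\Gamma=\Gamma_{p,q}$, and omit the
parameters $q,t;p$ elsewhere. Multiple arguments and signs $\pm$ denote
products. The symbols $C^0_\lambda(x)$, $C^-_\lambda(x)$, $C^+_\lambda(x)$ are
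the products over $(i,j)\in\lambda$ of
\[
\theta(q^{j-1}t^{1-i}x),\qquad
\theta(q^{\lambda_i-j}t^{\lambda'_j-i}x),\qquad
\theta(q^{\lambda_i+j-1}t^{2-\lambda'_j-i}x)
\]
respectively. For a list $v$,
\[
\Delta^0_\lambda(a|v)=\prod_r\frac{C^0_\lambda(v_r)}{C^0_\lambda(pqa/v_r)},
\qquad
\Delta_\lambda(a|v)=\frac{\Delta^0_\lambda(a|v)\,C^0_{2\lambda^2}(pqa)}
{C^-_\lambda(pq,t)\,C^+_\lambda(a,pqa/t)}.
\]

The number of variables is $N$, and we put $T=t^{N-1}$ and
$a\la\lambda\ra=(aq^{\lambda_i}t^{N-i})_{1\le i\le N}$. We use the following
facts from \cite{R06}, in the normalization of \cite[\S\S1--2]{R12}. The
interpolation function $R^*_\kappa(z;a,b)$, $\ell(\kappa)\le N$, is symmetric
and invariant under $z_i\mapsto pz_i$ and $z_i\mapsto1/z_i$. It vanishes at
$a\la\lambda\ra$ unless $\kappa\subset\lambda$. The binomial coefficients,
which do not depend on $N$, are given by
\begin{equation}\label{eq:binom}
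\bin\lambda\kappa_{[T^2a^2,Tab]}=\Delta^0_\lambda(T^2a^2|Tab)\,
\Delta_\kappa(Ta/b|t^N)\,R^*_\kappa(a\la\lambda\ra;a,b).
\end{equation}
One has $\bin\lambda\kappa_{[a,1]}=\delta_{\lambda\kappa}$. The coefficient
$\bin\lambda\kappa_{[a,b]}$ vanishes if $b=t^k$ and
$\ell(\lambda)>\ell(\kappa)+k$, or if $b=q^{-k}$ and $\lambda_1>\kappa_1+k$.
For $b^2cxy=pqa$ there is the Jackson sum \cite[Thm.~4.1]{R06}
\begin{equation}\label{eq:jackson}
\sum_\mu\bin\lambda\mu_{[a,b]}\Delta^0_\mu(a/b|x,y)\bin\mu\kappa_{[a/b,c]}
=\frac{\Delta^0_\lambda(a|bx,by)}{\Delta^0_\kappa(a/bc|bx,by)}
\bin\lambda\kappa_{[a,bc]},
\end{equation}
whose case $bc=1$ inverts the matrix of binomial coefficients. Finally, we
have the connection formula \cite[Cor.~4.14]{R06}, the Cauchy-type product
\cite[Prop.~3.9]{R06}, and the rule for removing a column:
\begin{align}
R^*_\kappa(z;a,b)&=\sum_{\nu\subset\kappa}\bin\kappa\nu_{[Ta/b,a/a']}
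\frac{\Delta^0_\kappa(Ta/b|Taa')}{\Delta^0_\nu(Ta'/b|Taa')}R^*_\nu(z;a',b),
\label{eq:conn}\\
R^*_\nu(z;pq/t^Nb,b)&=\prod_{i\le N}\prod_{j\le\nu_1}
\frac{\theta(bt^{\nu'_j}q^{-j}z_i^{\pm1})}{\theta(bq^{-j}z_i^{\pm1})},
\label{eq:cauchy}\\
R^*_{1^N+\kappa}(z;a/q,qb)&=R^*_\kappa(z;a,b)\prod_i
\frac{\theta(az_i^{\pm1}/q)}{\theta(bz_i^{\pm1})}.\label{eq:column}
\end{align}

To keep track of parities we take parameters in $G=\C^*\times\Z/2$, with $p$
even. We write $\bar x$ for $x$ with its parity reversed. The functions above
ignore parity. Put $\hat\theta(x)=\theta(x)$ for even $x$ and
$\hat\theta(x)=1$ for odd $x$, and define $\hC$, $\hD^0$, $\hD$ by replacing
$\theta$ with $\hat\theta$. Thus
$\hD^0_\lambda(a|v,\bar v)=\Delta^0_\lambda(a|v)$.

Call $\lambda$ \emph{neutral} if exactly half of the monomials
$q^{j-1}t^{1-i}$, $(i,j)\in\lambda$, are even. This means $\lambda=\mu^2$ if
only $t$ is odd, and $\lambda=2\mu$ if only $q$ is odd. If both are odd it
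means that the $2$-core is empty, since a domino has one cell of each parity
and no nonempty staircase is neutral. From $\theta(px)=-\theta(x)/x$ we get
\begin{equation}\label{eq:ell}
\hD^0_\lambda(a|px,y/p)=\hD^0_\lambda(a|x,y)\qquad(\lambda\text{ neutral}),
\end{equation}
and the same holds for $\Delta^0_\lambda$ with any $\lambda$.

Except in the statement of Theorem~\ref{thm:litt}, \emph{$q$ and $t$ are both
odd from now on}. Our identities are meromorphic in all parameters. In proving
them we may therefore assume that $p,q,t\in(0,1)$ are multiplicatively
independent and that $p$ is as small as we wish.

\section{A graded elliptic Selberg integral}\label{sec:selberg}

Give $z_i$ the parity of $t^{N-i}$, so that $n_0=\lceil N/2\rceil$ variables
are even and $n_1=\lfloor N/2\rfloor$ are odd. Define
\[
\bigl(\hG(x),\vartheta(x)\bigr)=
\begin{cases}
\bigl(\Gamma_{p,q^2}(x),\ \theta(x;q^2)\bigr)&x\text{ even},\\
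\bigl(\Gamma_{p,q^2}(qx),\ \theta(qx;q^2)\bigr)&x\text{ odd}.
\end{cases}
\]
On $G$, the function $\hG$ has its poles at $p^{-i}q^{-j}$ and its zeros at
$p^{i+1}q^{j+1}$, $i,j\ge0$. It satisfies
\[
\hG(x,\bar x)=\Gamma(x),\quad \hG(x,pq/x)=1,\quad
\hG(qx)=\hat\theta(x)\hG(x),\quad \hG(px)=\vartheta(x)\hG(x).
\]
Also $\vartheta(q/x)=\vartheta(x)$, while $\vartheta(qx)/\vartheta(x)$ is
$-1/x$ for even $x$ and $1$ for odd $x$. The function
$1/\hG(x^{\pm1})=\hat\theta(x)\vartheta(1/x)$ is holomorphic and vanishes on
$q^\Z\subset G$. For a list $a$ of parameters in $G$, put
\begin{align*}
w(z;a)&=\prod_{i<j}\frac{\hG(tz_i^{\pm1}z_j^{\pm1})}{\hG(z_i^{\pm1}z_j^{\pm1})}
\prod_i\frac{\prod_r\hG(a_rz_i^{\pm1})}{\hG(z_i^{\pm2})},\\
I(f;a)&=\frac{\bigl((p;p)(q^2;q^2)\hG(t)\bigr)^N}{2^Nn_0!\,n_1!}
\int f(z)\,w(z;a)\prod_i\frac{dz_i}{2\pi\sqrt{-1}\,z_i}.
\end{align*}
Here $f$ is invariant under $z_i\mapsto pz_i$, under $z_i\mapsto1/z_i$, and
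under permutations of variables of equal parity. We also require
$f\prod_{i,r}\hG(a_rz_i^{\pm1})/\hG(q^{-m_r}a_rz_i^{\pm1})$ to be holomorphic
for some $m_r\ge0$. The contour is the unit torus when all
$|q^{-m_r}a_r|<1$, and $I$ is continued analytically from there.

Call $a=(a_0,\dots,a_5)$ \emph{standard} if $T^2a_0\cdots a_5=pq$ and the
parities are those of $(1,T,1,T,1,t)$. For such $a$, set
\[
\Pi(a)=\prod_{0\le i<N}\hG(t^{i+1})\prod_{r<s}\hG(t^ia_ra_s).
\]
We will show that $I(1;a)=\Pi(a)$. The first step adapts the difference
operator argument of \cite{R10}.

\begin{lem}\label{lem:sum}
Suppose that $Tb_0b_1b_2b_3=q$ and that exactly $2+n_1-n_0$ of the $b_r$ are
odd. Let
\[
A(z;b)=\prod_i\frac{\prod_r\vartheta(b_rz_i)}{\vartheta(z_i^2)}
\prod_{i<j}\frac{\vartheta(tz_iz_j)}{\vartheta(z_iz_j)}.
\]
Then
\[
\sum_{\sigma\in\{\pm1\}^N}A(z^\sigma;b)=c(b_0,b_1,b_2):=
\prod_{0\le i<N}\vartheta(t^ib_0b_1,t^ib_0b_2,t^ib_1b_2).
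\]
\end{lem}

\begin{proof}
Write $\sim$ for equality of parities. For variables of arbitrary parities,
\[
\frac{A(qz_1,z_2,\dots)}{A(z_1,z_2,\dots)}=
\frac{-z_1^2\prod_{j>1,\,z_j\sim z_1}(-z_1z_j)}
{\prod_{b_r\sim z_1}(-b_rz_1)\prod_{z_j\not\sim z_1}(-tz_1z_j)}.
\]
Applying this twice, with $n_0$ even and $n_1$ odd variables, shows that
$z_i\mapsto q^2z_i$ multiplies $A$ by $q/Tb_0b_1b_2b_3=1$. Next let $z_1,z_2$
be odd, with $n_0-1$ of the other variables even. The right-hand side is then
$z_1z_2$ times a function of the other variables, so
$A(qz_1,z_2,\dots)=A(z_1,qz_2,\dots)$.

Put $\zeta_i=z_i$ for even $z_i$ and $\zeta_i=qz_i$ for odd $z_i$. We have
shown that $A$ is a symmetric $q^2$-periodic function of $\zeta$, and
inverting $z_i$ inverts $\zeta_i$ modulo $q^2$. Our sum is thus
hyperoctahedrally symmetric in $\zeta$. Its poles are at most simple and lie
on the reflection divisors $\zeta_i^2\in q^{2\Z}$ and
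$\zeta_i\zeta_j^{\pm1}\in q^{2\Z}$. Hence it has no poles and is constant. At
$z_i=t^{N-i}b_0$ only $\sigma=(1,\dots,1)$ contributes, and that term
telescopes to $\prod_i\vartheta(t^ib_0b_1,t^ib_0b_2,t^ib_0b_3)$. Finally,
$\vartheta(t^ib_0b_3)=\vartheta(t^{N-1-i}b_1b_2)$.
\end{proof}

\begin{prop}\label{prop:period}
For standard $a$, the ratio $I(f;a)/\Pi(a)$ is invariant under
$(a_r,a_s)\mapsto(pa_r,a_s/p)$.
\end{prop}

\begin{proof}
We may assume that no product $a_ra_s$ or $a_r^2$ is positive. As
$p,q,t\in(0,1)$, the continuation in the moduli $|a_r|$ is then given by the
contour $C^N$, where $C=\{e^{h(\phi)+\sqrt{-1}\phi}\}$ and $h$ is smooth, odd,
$2\pi$-periodic, and large at each $\arg a_r$.

Split the parameters into two triples, neither of constant parity if $N$ is
even, and relabel them $a_0,a_1,a_2$ and $a_3,a_4,a_5$. Form $a'$ by
multiplying the first triple by $p^{1/2}$ and the second by $p^{-1/2}$. Put
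$b=q/Ta_0a_1a_2$, $b'=p^{1/2}q/b$ and $z'_i=1/p^{1/2}z_i$. The functional
equations give
\[
w(z;a)\,A(z;a_0,a_1,a_2,b)=w(z';a')\,A(z';a'_3,a'_4,a'_5,b'),
\]
and Lemma~\ref{lem:sum} applies to both factors $A$. Multiply by $f(z)$ and
integrate. On the right, the poles involving two variables are those of
$\hG(ptz'_iz'_j,\,t/z'_iz'_j,\,t(z'_i/z'_j)^{\pm1})$. These miss $(\rho C)^N$
for $1\le\rho\le p^{-1/2}$, so we may move the contour of $z'$ back to $C^N$.
Symmetrizing both sides gives
\[
c(a_0,a_1,a_2)\,I(f;a)=c(a'_3,a'_4,a'_5)\,I(f(p^{1/2}\,\cdot);a').
\]
The product $\Pi$ satisfies the same relation. Now divide the four parameters
other than $a_r,a_s$ into two pairs; for even $N$, let each pair contain one
of parity opposite to $a_r$. Apply the relation twice, with $a_r$ and each
pair in turn as the first triple.
\end{proof}

To find the poles we need a graded form of the residue calculus of
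\cite{vDS}. Let $\alpha$ be one of the parameters. A \emph{chain} is a
sequence $y=(y_1,\dots,y_k)$ with
\[
y_l=\alpha t^{l-1}q^{j_l},\qquad 0\le j_1\le\dots\le j_k,
\]
having at most $n_0$ even and $n_1$ odd entries. In the next lemma $p$ may be
complex, and no balancing condition is imposed.

\begin{lem}\label{lem:res}
Suppose that $\alpha$ has $m=0$ and that the other parameters $a_r$ satisfy
$|q^{-m_r}a_r|<1$. Let $H=f\prod_{i,r}\hG(a_rz_i^{\pm1})$, the product being
over these other parameters. Then $I$ continues meromorphically to
$|\alpha|<|p|^{-1/2}$. Off the circles $|\alpha t^iq^j|=1$ it is a finite sum
\[
\sum_y\int H(y,z)\,\omega_y(z)
\]
over the empty chain and the chains with $|y_k|>1$. Here $z$ runs over the
unit torus in the remaining $N-k$ variables, and $\omega_y$ is holomorphic in
$\alpha$ and independent of $H$.

If $\alpha$ is even, the chains of length $N$ are, in reverse order, the
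points $\alpha\la\lambda\ra$ with $\lambda$ neutral. The corresponding term is
\begin{equation}\label{eq:full}
f(\alpha\la\lambda\ra)\,
\hD_\lambda(T^2\alpha^2|t^N,\dots,T\alpha a_r,\dots)
\prod_{0\le i<N}
\frac{\hG(t^{i+1})\prod_r\hG(t^i\alpha a_r,a_r/t^i\alpha)}{\hG(1/t^iT\alpha^2)}.
\end{equation}
\end{lem}

\begin{proof}
For $|\alpha|<1$ only the empty chain occurs. Let $|\alpha|$ increase, and put
$ty_0=\alpha$. Inductively, $\omega_y$ is a constant $c_y(\alpha)$ times the
cross terms of $w$ in the remaining variables, with each such variable
carrying the factor
\[
g_y(z)=\frac{\hG(\alpha z^{\pm1})}{\hG(z^{\pm2})}
\prod_{1\le l\le k}\frac{\hG(ty_l^{\pm1}z^{\pm1})}{\hG(y_l^{\pm1}z^{\pm1})}.
\]
Up to inversion, the numerators have poles at $ty_lp^iq^j$ for $0\le l\le k$,
and at $tp^iq^j/y_l$ for $1\le l\le k$. The latter stay inside the unit
circle. The former have modulus less than $|p|^{1/2}$ if $i>0$, and are
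cancelled by the zeros at $y_{l+1}q^\Z$ if $i=0$ and $l<k$.

So only a pole $x=ty_kq^j$ and its inverse can reach the circle, for one $j$
at a time. In each variable of the same parity as $x$, the singular factor is
\[
\frac{(1-z^2)(1-z^{-2})}{(1-xz)(1-x/z)}
=\frac{1-z^{-2}}{1-x/z}+\frac{1-z^2}{1-xz}.
\]
By symmetry we may replace it by twice the first summand. Enlarging these
circles slightly then continues the term across $|x|=1$. On returning to the
unit circles we take the residue at $x$ in at most one variable, because $w$
vanishes when two variables of equal parity coincide. After symmetrizing again
we have the old term plus the term of the chain $(y,x)$, with
\[
c_{(y,x)}=2e\,c_y\operatorname*{Res}_{z=x}g_y(z)/z,
\]
where $e$ is the number of available variables. This residue stays holomorphic
as $|\alpha|$ grows. Indeed, comparing moduli shows that the only poles of
$g_y$ that can meet $x$ are the $1/ty_kq^{j'}$. This happens only when
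$x^2\in q^\Z$, where $1/\hG(x^{\pm2})$ vanishes.

For $k=N$ put $\lambda_i=j_{N+1-i}$. The parity condition says that $n_0$ of
the numbers $\lambda_i+N-i$ are even, which is the usual criterion for an
empty $2$-core \cite[Ex.~I.1.8]{Mac}. For $\lambda=0$ the iterated residue
telescopes to \eqref{eq:full}, since $(1-x)\hG(x)\to1/(p;p)(q^2;q^2)$ as
$x\to1$. The dependence on $\lambda$ follows from
$\hG(qx)=\hat\theta(x)\hG(x)$ and $\hG(x/q)=\hG(x)/\hat\theta(pq/x)$. With
$d=T^2\alpha^2$ and $i\le j$, the factors involving
\[
z_i/z_j;\qquad z_j/z_i\text{ or }\alpha/z_i;\qquad
z_iz_j\text{ or }\alpha z_i;\qquad 1/z_iz_j
\]
give respectively
\[
\frac{\hC^0_\lambda(t^N)}{\hC^-_\lambda(t)},\qquad
\frac1{\hC^-_\lambda(pq)},\qquad \frac1{\hC^+_\lambda(d)},\qquad
\frac{\hC^0_{2\lambda^2}(pqd)}{\hC^+_\lambda(pqd/t)\,\hC^0_\lambda(pqd/t^N)}.
\]
Each $a_r$ gives $\hD^0_\lambda(d|T\alpha a_r)$. As in the ungraded case, this
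computation only cancels factors with identical arguments.
\end{proof}

\begin{prop}\label{prop:poles}
Let $a$ be standard, and let $\alpha,\beta$ be two of its entries, both with
$m=0$ and with $|\alpha\beta|<1$. Let the other four be generic, except that
they may include a pair $u,\bar u$. Suppose that each of the four satisfies
$|q^{-m_r}a_r|<1$ and exceeds in modulus $q$ times the product of the other
three.

Then, for fixed $\alpha\beta$, the ratio $I(f;a)/\Pi(a)$ is an elliptic
function of $\alpha$. In the fundamental annulus
$|\alpha|,|\beta|\le|\alpha\beta/p|^{1/2}$ its poles are simple. They occur
only where $\alpha a_rt^{l-1}$ or $\beta a_rt^{l-1}$ equals $q^J$, with
$1\le l\le N$ and $1\le J\le m_r$.
\end{prop}

\begin{proof}
By symmetry, take $|\alpha|\ge|\beta|$. A term of Lemma~\ref{lem:res} can be
singular only through a factor $\hG(q^{-m_r}a_ry_l)$. Thus $I$ has at most
simple poles, at $\alpha a_rt^{l-1}=q^J$ with $J\le m_r$. Those with $J\le0$
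are also poles of $\Pi$.

A zero of $\Pi$ requires $|T\beta a_r|\le pq$ for one of the four parameters
$a_r$. If $P$ is the product of the other three, this says
$|T\alpha P|\ge1$. But on the annulus $|T\alpha P|^2\le|qP/a_r|<1$, so $\Pi$
has no zeros there. Proposition~\ref{prop:period} gives the periodicity.
\end{proof}

\begin{thm}\label{thm:selberg}
For standard parameters, $I(1;a)=\Pi(a)$.
\end{thm}

\begin{proof}
When the $|a_r|$ are nearly equal, Proposition~\ref{prop:poles} applies to
every pair of parameters and leaves no poles. Hence $I(1;a)/\Pi(a)$ is
independent of $a$. Continue $\alpha=a_0$ to $1/Ta_1$. The only singular term
in Lemma~\ref{lem:res} is \eqref{eq:full} with $\lambda=0$. Its ratio to
$\Pi(a)$ tends to $\prod_i\prod_{2\le r<s}\hG(t^ia_ra_s)^{-1}$, which is $1$
because $Ta_2a_3a_4a_5=pq$.
\end{proof}

This gives a $2$-core version of the multivariate elliptic Jackson sum
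conjectured by Warnaar \cite{W}.

\begin{cor}\label{cor:sum}
Let $N,M$ be even, $v_0=t^N$ and $v_1=q^{-M}$. Let $a,v_3,v_5$ be even and
$v_2,v_4$ odd, with $v_0\cdots v_5=pqta^2$. Then
\[
\sum_{\lambda\ \mathrm{neutral}}\hD_\lambda(a|v_0,\dots,v_5)=
\frac{\hC^0_{M^N}(pqa,pqa/v_2v_3,pqa/v_2v_4,pqa/v_2v_5)}
{\hC^0_{M^N}(pqa/v_2,pqa/v_3,pqa/v_4,pqa/v_5)}.
\]
\end{cor}

\begin{proof}
Put $a=T^2a_0^2$ and $v_r=Ta_0a_r$ for $r\ge1$, and compare residues in
Theorem~\ref{thm:selberg} at $a_0=q^{-M}/Ta_1$. The singular terms are those
of \eqref{eq:full} with $\lambda\subset M^N$. The quotient of gamma functions
simplifies to the stated product, using $Ta_2a_3a_4a_5=pq^{M+1}$.
\end{proof}

\section{Littlewood identities}\label{sec:litt}

We can now state the general identity.

\begin{thm}\label{thm:litt}
Give $q$ and $t$ any parities, not both even, and let $qa$ be odd. Suppose
that $b^2v_0v_1v_2v_3=pqta^2$ as complex numbers, where three of the $v_r$ are
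even and the fourth has parity opposite to $qt$. Suppose that the list
$v_0,\dots,v_3,b,\bar b$ contains $t^N$ and $q^{-M}$, as elements of $G$, for
some $N,M\ge0$, and that the parameters are otherwise generic. Then, whenever
$\Delta_\kappa(a/b|v)\ne0$,
\begin{equation}\label{eq:litt}
\sum_{\lambda\ \mathrm{neutral}}\bin\lambda\kappa_{[a,b]}
\frac{\hD_\lambda(a|v)}{\Delta_\kappa(a/b|v)}
=Z\sum_{\mu\ \mathrm{neutral}}\bin\kappa\mu_{[a/b,b]}
\frac{\hD_\mu(a/b^2|v)}{\Delta_\mu(a/b^2|v)},
\end{equation}
where $Z=\sum_{\lambda\ \mathrm{neutral}}\hD_\lambda(a|v,b,\bar b)$.
\end{thm}

If only $t$ is odd, then $\hD_{\mu^2}(a|v)=\Delta_\mu(a/t|v;q,t^2;p)$, and
this is \cite[Thm.~4.5]{R12}. If only $q$ is odd, then
$\hD_{2\mu}(a|v)=\Delta_\mu(a|v;q^2,t;p)$, and this is
\cite[Cor.~4.11]{R12}. We prove the remaining case together with its integral
form.

Let $(t_0,t_1,t_2,t_3,u,\bar u)$ be standard, and write
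$\la f\ra=I(f)/I(1)$ for these parameters. Put
\begin{equation}\label{eq:dict}
a=T^2t_0^2,\qquad b=Tt_0u,\qquad v_0=t^N,\qquad v_r=Tt_0t_r\quad(r=1,2,3),
\end{equation}
so that $a/b=Tt_0/u$ and $a/b^2=1/u^2$. For $\ell(\lambda)\le N$ define
\begin{equation}\label{eq:F}
F_\lambda(z)=C^0_\lambda(v_1,v_2,v_3)\sum_{\kappa\subset\lambda}
\bin\lambda\kappa_{[1/u^2,1/b]}
\frac{R^*_\kappa(z;t_0,u)}{\Delta^0_\kappa(a/b|v_1,v_2,v_3)}.
\end{equation}
This is the biorthogonal function
$\tilde R^{(N)}_\lambda(z;t_0{:}t_1,t_2,t_3;u,u)$ of \cite[Defn.~12]{R06},
multiplied by $C^0_\lambda(v_1,v_2,v_3)\Delta^0_\lambda(1/u^2|1/b)$. In this
normalization it is symmetric in $t_0,\dots,t_3$. Indeed, applying
\eqref{eq:conn} with $a'=t_1$, and then \eqref{eq:jackson} with $x=pq/ut_2$
and $y=pq/ut_3$, exchanges $t_0$ and $t_1$.

\begin{thm}\label{thm:van}
Let $N\ge1$, and let the parameters be generic with $|t_r|<1$ and
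$|u|<|q|^{\lambda_1}$. Then $\la F_\lambda\ra=0$ unless $\lambda$ has empty
$2$-core, in which case
\begin{equation}\label{eq:van}
\la F_\lambda\ra=\frac{\hD_\lambda(1/u^2|t^N)}{\Delta_\lambda(1/u^2|t^N)}
\prod_{0\le r<s\le3}\hC^0_\lambda(Tt_rt_s).
\end{equation}
Equivalently,
\begin{equation}\label{eq:intlitt}
\la R^*_\kappa(\,\cdot\,;t_0,u)\ra=\Delta^0_\kappa(a/b|v_1,v_2,v_3)
\sum_{\mu\ \mathrm{neutral}}\bin\kappa\mu_{[a/b,b]}
\frac{\hD_\mu(1/u^2|v)}{\Delta_\mu(1/u^2|v)}.
\end{equation}
\end{thm}

By the balancing condition, the right-hand side of \eqref{eq:van} equals
$C^0_\lambda(v_1,v_2,v_3)\hD_\lambda(1/u^2|v)/\Delta_\lambda(1/u^2|v)$. The
equivalence therefore follows by inverting \eqref{eq:F}.

\begin{lem}\label{lem:zeros}
Take generic $t_r$ inside the unit circle, and let $p$ be small. For fixed
$t_2t_3$, the average $\Phi_\kappa=\la R^*_\kappa(\,\cdot\,;t_0,u)\ra$ is an
elliptic function of $t_2$, and
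\[
\Phi_\kappa\prod_{r=2,3}\frac{C^0_\kappa(pq/ut_r)}{\hC^0_\kappa(Tt_0t_r)}
\]
is holomorphic on $\C^*$. The same is true after any permutation of the $t_r$.
\end{lem}

\begin{proof}
By \eqref{eq:conn}, $R^*_\kappa$ is a linear combination of the products
\eqref{eq:cauchy} with $b=u$ and $\nu\subset\kappa$, and the coefficients do
not depend on $t_2$. As $u$ has order $p^{1/2}$,
Proposition~\ref{prop:poles} applies, with $m=\kappa_1$ for $u,\bar u$ and
$m=0$ otherwise. By symmetry we need only treat $\alpha=t_2$.

Consider a possible pole, at $\alpha ut^{l-1}=q^J$ with $J\ge1$. If
$(l,J)\in\kappa$, it is cancelled by $C^0_\kappa(pq/u\alpha)$. Suppose not, so
that $\nu'_J<l$. In the term of a chain $y$, the pole can come only from the
denominator $\theta(uq^{-j}y_l)$ of \eqref{eq:cauchy}, with
$j=J+j_l\le\nu_1$. The function $h(m)=m+\nu'_{J+j_m}$ then satisfies
$h(1)\le l<h(l)$ and $h(m+1)\le h(m)+1$. So $h(m)=l$ for some $m<l$. For
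$j'=J+j_m$, the numerator $\theta(ut^{\nu'_{j'}}q^{-j'}y_m)$ vanishes, and the
term is regular.

The zeros of $\hC^0_\kappa(Tt_0\alpha)$ are simple. Modulo $p$, they are the
points where $\alpha t_0t^{l-1}q^J=1$ in $G$ and $(N+1-l,J+1)\in\kappa$. For
small $p$ these lie in the fundamental annulus. Each is a pole of $\Pi$, so we
must show that $I(R^*_\kappa)$ is regular there. The only singular factor is
$\hG(t_0y_l)$, for chains with $j_l\le J$. For such a chain,
\[
1/y_m=t_0t^{l-m}q^{J-j_m}\qquad(1\le m\le l).
\]
These are the last $l$ coordinates of $t_0\la\mu\ra$, where
$\mu_{N-l+m}=J-j_m$ and $\mu_1\ge\dots\ge\mu_{N-l}\ge J$ are arbitrary. Since
$\mu_{N+1-l}<\kappa_{N+1-l}$, the function $R^*_\kappa$ vanishes at all these
points. Their first $N-l$ coordinates are Zariski dense in
$(\C^*/p^\Z)^{N-l}$. Hence $R^*_\kappa(y_1,\dots,y_l,\,\cdot\,)$ vanishes
identically, which cancels the simple pole.
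\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:litt} and \ref{thm:van}]
\emph{Vanishing for even $N$.} Put $X=\la F_\lambda\ra$ and
$Y=\prod_{r<s}\hC^0_\lambda(Tt_rt_s)$, and vary $t_2$ with $t_2t_3$ fixed. By
\eqref{eq:F} and Lemma~\ref{lem:zeros}, each term of $X$ is holomorphic and
divisible by $\hC^0_\lambda(Tt_0t_2,Tt_0t_3)$. By the symmetry of
$F_\lambda$, the function $X$ is also divisible by
$\hC^0_\lambda(Tt_1t_2,Tt_1t_3)$. These have no common zero, so $X/Y$ is
holomorphic on $\C^*$.

Now $X/C^0_\lambda(v_2,v_3)$ is elliptic. With $c_{ij}=Tq^{j-1}t^{1-i}$, the
ratio $Y/C^0_\lambda(v_2,v_3)$ is a constant multiple of
\[
\prod_{\substack{(i,j)\in\lambda\\ i+j\text{ even}}}
\frac{\theta(c_{ij}t_1t_2)}{\theta(c_{ij}t_0t_2)}
\prod_{\substack{(i,j)\in\lambda\\ i+j\text{ odd}}}
\frac{\theta(c_{ij}t_1t_3)}{\theta(c_{ij}t_0t_3)}.
\]
Thus $(t_2,t_3)\mapsto(pt_2,t_3/p)$ multiplies $X/Y$ by $(t_1/t_0)^\delta$,
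where $\delta=\sum_{(i,j)\in\lambda}(-1)^{i+j}$. If $\delta\ne0$, this
multiplier is generically not a power of $p$, and the Laurent expansion shows
that $X=0$. If $\delta=0$, then $X/Y$ is constant. The same argument applies
to any two $t_r$ of opposite parity. So for neutral $\lambda$, equation
\eqref{eq:van} holds up to a factor $\gamma_\lambda(u)$ that does not
otherwise depend on the $t_r$.

\emph{The constant.} Let $M\ge\kappa_1$ be even, and continue $t_0$ to
$q^{-M}/Tt_1$ with $t_0t_3$ fixed. Here $I(1)=\Pi$ has a simple pole, and the
singular terms of Lemma~\ref{lem:res} are those of \eqref{eq:full} with
$\lambda\subset M^N$. By \eqref{eq:binom},
\begin{equation}\label{eq:discrete}
\la R^*_\kappa(\,\cdot\,;t_0,u)\ra=\frac1Z\sum_{\lambda\ \mathrm{neutral}}
\bin\lambda\kappa_{[a,b]}\frac{\hD_\lambda(a|v)}{\Delta_\kappa(a/b|t^N)}.
\end{equation}
This formula holds for odd $N$ as well. For even $N$ it gives \eqref{eq:litt}
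with $v_0=t^N$, $v_1=q^{-M}$, and the $\mu$th term on the right multiplied by
$\gamma_\mu(u)$. For fixed $u$ this is an identity of finite sums, meromorphic
in $t_0$ and $t_2$, so we may set $b=1$. Then $Z=1$ and both binomial
coefficients are Kronecker deltas, whence $\gamma_\kappa(u)=1$ for neutral
$\kappa$. This proves Theorem~\ref{thm:van} for even $N$, and
Theorem~\ref{thm:litt} when two even $v_r$ cause the termination.

\emph{Other terminations.} Number the $v_r$ so that $v_3$ is the odd one.
Suppose that $b$ or $v_3$ is a power of $t$. We may make this specialization
in the identity just proved, and it bounds $\ell(\lambda)$ independently of
$v_0$. By \eqref{eq:ell}, both sides are elliptic in $v_0$ when $v_0v_2$ is
fixed. They agree at $v_0=t^N$ for all large even $N$, and therefore for
generic $v_0$. The same argument frees $v_1$ when $b$ or $v_3$ is a power of
$1/q$. This completes the proof of Theorem~\ref{thm:litt}.

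\emph{Odd $N$.} In \eqref{eq:dict} the odd parameter is now $v_0$. By
Theorem~\ref{thm:litt} and \eqref{eq:discrete}, $\la F_\lambda\ra$ has the
claimed value at $t_0=q^{-M}/Tt_1$, for each even $M\ge\lambda_1$ such that
this point lies in the fundamental annulus. Fix $t_0t_3$. As above, the
difference between $\la F_\lambda\ra$ and the claimed value is holomorphic in
$t_0$. Its quotient by $C^0_\lambda(Tt_1t_0,Tt_1t_3)$ is elliptic, by
Lemma~\ref{lem:zeros} and \eqref{eq:ell}. So the difference either vanishes or
has $2|\lambda|$ zeros modulo $p$. For small $p$ we have found more zeros than
this.
\end{proof}

\begin{rem}
As $p\to0$ with the $t_r$ fixed, the biorthogonal functions tend to multiples
of Koornwinder polynomials \cite[\S8]{R06}. For $N=2n$ the density tends to
\eqref{eq:koorn}, which gives the statement in the introduction.
\end{rem}

\begin{rem}
The parities of the $v_r$ are forced by ellipticity. If $k$ of them are odd,
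then $(a,v_0)\mapsto(pa,p^2v_0)$ multiplies the term $\lambda=(2)$ of $Z$ by
$q^{1-k}$. In particular, the $v_r$ cannot be grouped into two pairs
$x,\bar x$. This is why the inductive proof of \cite[Thm.~4.2]{R12} does not
carry over.
\end{rem}

\section{A quadratic transformation}\label{sec:xform}

We now extend \eqref{eq:intlitt} to a transformation of integrals. The method
is that of \cite{R18}: we expand in a root of $p$, and show that the
coefficients are rational functions that agree at infinitely many points.

\begin{lem}\label{lem:moments}
Let $p=0$, let $|u|<1$, and let $\alpha$ be even. Let $g$ be a Laurent
polynomial that is invariant under inversions and under permutations of
variables of equal parity. Then
$I(g;\alpha,u,\bar u)\prod_{0\le i<N}(t^iu\alpha;q)$ is a Laurent polynomial
in $\alpha$.
\end{lem}

\begin{proof}
For $p>0$, complete $\alpha,u,\bar u$ to a standard list by parameters
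$\beta,\gamma,\gamma'$ of order $p^{1/3}$, with $|\gamma|=|\gamma'|$. Write
$g$ as a polynomial that is homogeneous of degree $d$ in each pair
$(1-z_i)(1-1/z_i)$, $(1+z_i)(1+1/z_i)$. Replace these by
$\theta(z_i^{\pm1})$, $\theta(-z_i^{\pm1})$, and divide by
$\prod_i\prod_{j=1}^{2d}\hat\theta(q^{-j}\gamma z_i^{\pm1})$. The resulting
function $f$ is $p$-periodic and tends to $g$ as $p\to0$.

Fix $\rho=\alpha\beta$. By Proposition~\ref{prop:poles}, the function
\[
\Theta(\alpha)=\frac{I(f)}{I(1)}\prod_{0\le i<N}\prod_{j=1}^{2d}
\theta(t^iq^{-j}\gamma\alpha,\,t^iq^{-j}\gamma\beta)
\]
is holomorphic on $\C^*$, and
$\Theta(p\alpha)=(\rho/p\alpha^2)^D\Theta(\alpha)$ with $D=2dN$. Its Laurent
coefficients thus satisfy $c_{k+2D}=p^{k+D}\rho^{-D}c_k$. As $p\to0$, the
function $\Theta$ converges on $0<|\alpha|<1$ to $I(g)/I(1)$, so each $c_k$
converges. The recurrence forces all but finitely many limits to be zero.
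Theorem~\ref{thm:selberg} gives the limit of $I(1)$.
\end{proof}

\begin{thm}\label{thm:xform}
Let $t_0,u,s_0,s_2$ be even, let $s_1,s_3$ have the parity of $T$, and suppose
that $T^2t_0^2u^2s_0s_1s_2s_3=p^2q^2$. Let $s'_r$ be the number
$pq/Tt_0us_r$, with the parity of $s_r$. Suppose that the parameters are
generic and that $t_0$, $q^{-\kappa_1}u$, $s_r$, $s'_r$ lie inside the unit
circle. Then, for $R^*_\kappa=R^*_\kappa(\,\cdot\,;t_0,u)$,
\[
I(R^*_\kappa;t_0,\bar t_0,u,\bar u,s)=
I(R^*_\kappa;t_0,\bar t_0,u,\bar u,s')
\prod_{r=0}^3\prod_{i=1}^N
\Gamma(q^{\kappa_i}t^{N-i}t_0s_r,\,q^{-\kappa_i}t^{i-1}us_r).
\]
\end{thm}

\begin{proof}
Put $p=\epsilon^4$, $t_0=\epsilon x_0$ and $s_r=\epsilon x_r$ for $r=1,2,3$.
Fix $u,x_0,x_1,x_2$, and use $\alpha=s'_0=Tux_0x_1x_2x_3/q$ as the remaining
coordinate. Then $s_0$ has order $\epsilon^3$, and $s'_1,s'_2,s'_3$ have order
$\epsilon^2$. Lemma~\ref{lem:res} continues the right-hand side to
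$|\alpha|<|\epsilon|^{-2}$.

We first prove the identity at $\alpha=1/Tu$, that is, at $t_0s_0=pq$. On the
left, $\bar t_0$ and $s_0$ cancel. What remains is
$\Pi(t_0,s_1,s_2,s_3,u,\bar u)$ times \eqref{eq:intlitt}, with $t_r=s_r$ for
$r\ge1$. On the right, the gamma product equals
\[
\prod_{r=0}^3\Delta^0_\kappa(a/b|Tt_0s_r)
\prod_{0\le i<N}\Gamma(t^it_0s_r,t^ius_r)
\]
and has a simple zero, so only the terms \eqref{eq:full} survive. By
\eqref{eq:conn} with $a'=\alpha$, and by \eqref{eq:binom}, we have as
$T\alpha u\to1$
\[
\Delta^0_\mu(T^2\alpha^2|T\alpha t_0,T\alpha u)\,
R^*_\kappa(\alpha\la\mu\ra;t_0,u)\longrightarrow
\frac{\Delta^0_\kappa(a/b|t_0/u)}{\Delta_\mu(1/u^2|t^N)}
\bin\kappa\mu_{[a/b,b]}.
\]
Moreover $\Delta^0_\kappa(a/b|t_0/u,Tt_0s_0)=1$. For $r\ge1$ we have
$T\alpha s'_r=pq/u^2\bar v_r$ in $G$, so
\[
\hD^0_\mu(1/u^2|T\alpha s'_r)=\hD^0_\mu(1/u^2|v_r)/\Delta^0_\mu(1/u^2|v_r).
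\]
We thus obtain the right-hand side of \eqref{eq:intlitt}, times a product of
gamma functions.

We evaluate this product, with products over $0\le i<N$ understood. The
factors $\Gamma(t^it_0s_0,t^ius_0)$ cancel $\Gamma(t^i\alpha u,t^i\alpha t_0)$
by reflection. We have $\alpha s'_1=s_2s_3$, and similarly for $s'_2$ and
$s'_3$. The remaining factors satisfy
\[
\Gamma(t^it_0s_r)\,\hG(s'_r/t^i\alpha)=\hG(t^it_0s_r),\qquad
\frac{\Gamma(t_0/t^i\alpha,u/t^i\alpha)}{\hG(1/t^iT\alpha^2)}
=\Gamma(t^it_0u)\,\hG(t^iu\bar u).
\]
The product is therefore $\Pi(t_0,s_1,s_2,s_3,u,\bar u)$, as required.

By \eqref{eq:column}, both sides are unchanged under
$(\kappa,t_0,u)\mapsto(1^N+\kappa,t_0/q,qu)$. So for each $k\ge0$ the identity
holds at $\alpha=q^{-k}/Tu$, for all small $\epsilon$.

Now expand both sides as Laurent series in $\epsilon$, and put
$u'=q^{-\kappa_1}u$. The binomial coefficients are rational expressions in
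theta functions. Hence, by \eqref{eq:conn} and \eqref{eq:cauchy}, the function
$R^*_\kappa\prod_i\Gamma(uz_i^{\pm1})/\Gamma(u'z_i^{\pm1})$ has such an
expansion. Its coefficients are Laurent polynomials in $z$ and do not depend
on $\alpha$. The series $\hG(\epsilon^jx)$ for $1\le j\le3$, and $\hG(x)$
divided by its value at $p=0$, have coefficients that are Laurent polynomials
in $x$.

Each coefficient on the left is therefore a Laurent polynomial in $\alpha$. On
the right, $\Gamma(q^{\kappa_i}t^{N-i}t_0s_0)=
1/\Gamma(q^{-\kappa_i}t^{i-1}u\alpha)$. So each coefficient there is a finite
sum of terms
\[
\alpha^l\prod_{i=1}^N(q^{-\kappa_i}t^{i-1}u\alpha;q)\cdot
I(g;\alpha,u',\bar u')\big|_{p=0},
\]
and these are rational in $\alpha$ by Lemma~\ref{lem:moments}. After
multiplication by $\prod_{0\le i<N}(t^iu'\alpha;q)$ and a power of $\epsilon$,
the continuation in Lemma~\ref{lem:res} is jointly holomorphic in
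$(\alpha,\epsilon)$. It therefore commutes with taking coefficients. The
rational functions on the two sides thus agree at $\alpha=q^{-k}/Tu$ for every
$k\ge0$, and so they are equal.
\end{proof}

\end{document}
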